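# Which heteroclinic networks can sustain switching? A classification in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every strongly connected directed graph without loops or two-cycles can be realised as a robust heteroclinic network with one equilibrium on each coordinate axis. For four equilibria, Groothuizen Dijkema, Kirk and Postlethwaite confirmed Brannath's conjecture that a trajectory converging to such a network settles on one cycle. In this paper, we answer Brannath's question for every graph, assuming as they do that globally transverse eigenvalues are negative. There are three classes. Sustained switching is impossible exactly for cycles, for unions of triangles along one common edge, and for two further graphs on four vertices. For an explicit family of tree-like unions of cycles, sustained switching occurs robustly, but the itineraries have zero entropy for almost all eigenvalues. For every other graph, there is an open set of eigenvalues for which trajectories converge to the network while switching chaotically. All three statements are proved for the nonlinear flow.

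## 1. Introduction

A heteroclinic network consists of saddle equilibria and connecting orbits that together form several cycles. Such networks are robust in systems whose coordinate subspaces are invariant, including Lotka–Volterra equations, replicator equations and systems with reflection symmetries. A trajectory approaching a network must choose an outgoing connection at each equilibrium. The basic question is which sequences of choices it can make.

Kirk and Silber [13] studied two triangles with a common connection, and found that trajectories can move between the cycles in one direction only. Brannath [6] conjectured that, with four equilibria, a limit set never contains more than one cycle. Groothuizen Dijkema, Kirk and Postlethwaite [11] confirmed this by means of the *projected map*, the action of the transition matrices on rays.

Larger networks can behave differently. Regular and irregular cycling have been found near particular networks in five and six dimensions [15, 16, 17]. Chawanya [10] observed chaotic itineraries in a five-species replicator equation, in which some of the saddles involve two species. Alishah, Duarte and Peixe [3] proved the existence of chaos near the edge network of a conservative replicator equation. Complex or multiple eigenvalues provide other mechanisms [2, 12]. In the opposite direction, the results of [1, 7, 8] give obstructions to *every* path being followed when the eigenvalues are real. None of this work determines which networks allow sustained switching, or which allow chaos.

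In this paper, we settle both questions for networks with one equilibrium on each axis and negative globally transverse eigenvalues. The answer, Theorem 4.1, can be read from the graph.

The no-switching theorem of [11] turns out to be almost the whole story. Apart from single cycles, it extends only to Kirk–Silber networks with more triangles on the common connection, which we call *books*. Gluing cycles and books together at single vertices, away from those common connections, gives networks that can switch forever but generically have zero entropy. Every remaining graph supports robust chaotic switching. This last class includes the five-vertex house network of [8] and every strongly connected tournament on at least five vertices.

The paper is organised as follows. Section 2 defines the networks and the classes of graphs. Section 3 shows that a horseshoe of the projected map on part of a graph produces chaotic switching near the whole network. Section 4 states and proves the classification, and Section 5 discusses its scope. Appendix A contains the estimates for the nonlinear flow.

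## 2. Preliminaries and definitions

### 2.1. Heteroclinic networks from graphs

Throughout, $G$ is a strongly connected directed graph on $\{1,\dots,n\}$, $n\ge3$, without loops or two-cycles. We write $j\to k$ if there is an edge from $j$ to $k$, and $j\nrightarrow k$ otherwise.

A matrix $\alpha$ with zero diagonal is ***admissible*** if $\alpha_{jk}>0$ when $j\to k$, and $\alpha_{jk}<0$ for all other $j\ne k$. Its $j$th row is denoted by $\alpha_j$.

A ***realisation*** of an admissible $\alpha$ is a system $\dot x_k=x_kF_k(x)$ on $\mathbb R^n$, with $F$ of class $C^1$, that has the following properties.

1. The $j$th positive half-axis contains an equilibrium $\xi_j$ with negative radial eigenvalue, and $F_k(\xi_j)=\alpha_{jk}$.
2. If $j\to k$, the unstable branch of $\xi_j$ in the positive $(x_j,x_k)$-quadrant converges to $\xi_k$.

These equilibria and connections form the network $\mathcal N$. The numbers $\alpha_{jk}$, $k\neq j$, are the non-radial eigenvalues at $\xi_j$.

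Every admissible matrix has a realisation, for example
$$\dot x_k=x_k\Big(1-\|x\|_2^2+\sum_j\alpha_{jk}x_j^2\Big);$$
see [4]. The squares $x_k^2$ then satisfy a Lotka–Volterra equation, and their proportions satisfy a replicator equation after a change of time. We consider only trajectories whose coordinates are all positive.

### 2.2. Itineraries and switching

Fix $0<\varepsilon_0\ll r_0\ll1$, and let
$$U_j=\{x:\ |x_j-\|\xi_j\||\le r_0,\quad 0\le x_k\le\varepsilon_0\text{ for }k\ne j\}.$$
A trajectory can leave $U_j$ only through a face $\mathbf H_{jk}=U_j\cap\{x_k=\varepsilon_0\}$ with $j\to k$. The ***itinerary*** of a trajectory near $\mathcal N$ is the walk in $G$ that lists the boxes it visits.

**Definition 2.1.** A trajectory converging to $\mathcal N$ ***switches indefinitely*** if its itinerary is not eventually the repetition of a single cycle.

Let $p_\delta(L)$ count the walks of length $L$ followed by trajectory segments within distance $\delta$ of $\mathcal N$. The ***switching entropy*** is
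$$h(\mathcal N)=\lim_{\delta\to0}\lim_{L\to\infty}\frac1L\log p_\delta(L).$$

The inner limit exists by submultiplicativity.

### 2.3. Blocks, books and ears

Cycles are directed and have no repeated vertex. A *triangle* is a cycle of length three. A *chord* is an edge that joins two vertices of a cycle but does not belong to it.

Adjacency, cut vertices and *blocks* (maximal 2-connected subgraphs) refer to the underlying undirected graph. Every block of $G$ is strongly connected.

A ***book*** consists of a *spine* $m\to s$ and at least two *pages* $k$, with edges $s\to k\to m$ and no others. The Kirk–Silber graph is the book with two pages. The ***$\Delta$-clique graph*** is the cycle $1\to2\to3\to4\to1$ with the chord $2\to4$. Adding $3\to1$ gives the ***four-vertex tournament***.

**Definition 2.2.** The graph $G$ is ***tame*** if each of its blocks is either a cycle, or a book whose spine contains no cut vertex of $G$.

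An ***ear*** of a vertex set $S$ is a walk $s\to w_1\to\dots\to w_k\to m$ with $s,m\in S$ and $k\ge1$ distinct internal vertices outside $S$. It is ***open*** if $s\ne m$.

**Lemma 2.3.** *A proper subset $S$ of the vertices of a block $B$, with $|S|\ge2$, has an open ear.*

*Proof.* Suppose not, and let $x\in B\setminus S$. Consider the paths from $S$ to $x$, and from $x$ to $S$, that meet $S$ only once. They must all use the same vertex $s(x)\in S$. Adjacent vertices of $B\setminus S$ then have the same label, and $s(x)$ is the only possible neighbour of $x$ in $S$. Thus $s(x)$ is a cut vertex of $B$, a contradiction. ∎

## 3. Return maps and projected maps

### 3.1. Transition matrices

On $\mathbf H_{jk}$, set $Y_l=\log(\varepsilon_0/x_l)$ for $l\ne j$, and $Y_j=0$. Then $Y\ge0$ and $Y_k=0$. Near $\mathcal N$, all the other coordinates of $Y$ are large. The following standard estimate is proved in Appendix A.

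**Lemma 3.1.** *Fix a realisation.*

*(a) Take a point of $\mathbf H_{ij}$ with $Y_l$ sufficiently large for $l\ne i,j$. Its trajectory enters $U_j$, stays there for a time $T$, and leaves at a point with*
$$Y'=Y-T\alpha_j+O(1).\tag{3.1}$$
*The error is uniformly bounded, and the exit point depends continuously on the initial point.*

*(b) Suppose that, along the successive crossings of the sections $\mathbf H_{jk}$ by a trajectory, $\min_{l\ne j,k}Y_l\to\infty$. Then the trajectory converges to $\mathcal N$.*

In particular, $T=\min_{j\to l}Y_l/\alpha_{jl}+O(1)$.

It will help to work first with matrices that have many zero entries. A ***weak matrix*** on a vertex set $S$ has zero diagonal, nonnegative entries on the edges of $G$ within $S$, and nonpositive entries elsewhere. If $\alpha_{jk}>0$, the transition matrix of the step $j\to k$ is
$$m_{jk}Y=Y-T\alpha_j,\qquad T=Y_k/\alpha_{jk}.$$
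We call $T$ the *duration* of the visit to $j$.

A vector $Y$ with $Y_j=0$ ***follows*** the step if $T>0$ and $(m_{jk}Y)_l>0$ for every $l\ne k$ with $\alpha_{jl}>0$. It follows a walk $W$ if it follows the steps in turn. We write $M_W$ for the product of the transition matrices along $W$.

Weak matrices will be specified using two phrases.

- To ***activate*** an edge $j\to l$ is to set $\alpha_{jl}=1$. A visit to $j$ of duration $T$ then subtracts $T$ from $Y_l$.
- We say that $l$ ***reads*** $j$ with weight $c$ if $\alpha_{jl}=-c$. The visit then adds $cT$ to $Y_l$. The weight is $1$ unless stated.

Unspecified entries are zero. A vertex $l$ may read $j\neq l$ exactly when $j\nrightarrow l$. In particular, it may read any of its out-neighbours.

### 3.2. Horseshoes of the projected map

Let $\sigma$ be the shift on $\{0,1\}^{\mathbb Z}$. A ***hyperbolic family*** for two $C^1$ maps $f_0,f_1$ is a continuous map $\omega\mapsto Y(\omega)$ with $f_{\omega_0}(Y(\omega))=Y(\sigma\omega)$ and the following property. For every $\omega$ and every bounded sequence $(\eta_t)_{t\in\mathbb Z}$, the equation
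$$\zeta_{t+1}=Df_{\omega_t}(Y(\sigma^t\omega))\,\zeta_t+\eta_t\tag{3.2}$$
has a unique bounded solution, and $\sup|\zeta_t|\le c\sup|\eta_t|$ with $c$ independent of $\omega$.

This property is preserved by changing coordinates and by grouping steps. A block-triangular equation has it whenever its diagonal blocks do.

**Lemma 3.2.** *If $f_0,f_1$ have a hyperbolic family, then every sufficiently $C^1$-close pair has a hyperbolic family uniformly close to it.*

*Proof.* Write the perturbed orbit as $Y(\sigma^t\omega)+\zeta_t$. Then $\zeta$ solves (3.2), where $\eta$ is a small function of $\zeta$ with small Lipschitz constant. The contraction principle gives a unique small solution. Uniqueness gives compatibility with $\sigma$ and, on taking pointwise limits, continuity in $\omega$. Bounded invertibility of the linearised operator persists under small perturbations. ∎

**Definition 3.3.** A ***horseshoe on $S$*** consists of a weak matrix on $S$ and two closed walks $W_0,W_1$ with the following properties.

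1. Both walks have vertex set $S$, begin at the same vertex $o$, and end with the same edge $o'\to o$. Moreover, $W_0W_1\ne W_1W_0$.
2. Let $\mathcal E=\{Y_o=Y_{o'}=0\}$ and $|Y|=\sum_lY_l$. The projected maps $f_i(Y)=M_{W_i}Y/|M_{W_i}Y|$ have a hyperbolic family in $\mathcal E\cap\{|Y|=1\}$.
3. Each $Y(\omega)$ follows $W_{\omega_0}$, and $|M_{W_{\omega_0}}Y(\omega)|>1$.

A vertex outside $S$ is ***dominated*** if it receives an edge from every vertex of $S$. The next proposition is also proved in Appendix A.

**Proposition 3.4.** *Suppose there is a horseshoe on $S$ and no vertex is dominated. Then there is a nonempty open set of admissible matrices such that, in every realisation, every infinite concatenation of $W_0$ and $W_1$ is the itinerary of a trajectory converging to $\mathcal N$.*

### 3.3. Dominated vertices

The coordinate of a dominated vertex grows near every equilibrium of $S$, so that vertex must eventually be visited. We show that these visits can be arranged without disturbing the horseshoe.

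**Proposition 3.5.** *If there is a horseshoe on $S$ and some vertex is dominated, then there is a horseshoe on a strictly larger set.*

*Proof.* We first replace the two walks by walks with nearly equal growth. Let $Z=Y(\dots000\dots)$ and $M_{W_0}Z=\lambda Z$. Hyperbolicity implies that $\lambda$ is a simple eigenvalue. Let $\ell$ be its left eigenvector, with $\ell(Z)=1$. Put
$$W_0'=W_0^NW_1W_0^{N+1},\qquad W_1'=W_0^{N+1}W_1W_0^N.$$

Take an orbit of the horseshoe along any bi-infinite concatenation of these walks, without normalising its size. Let $\rho_i$ be the value of $\ell$ at the start of the $i$th walk. Each copy of $W_0$ multiplies $\ell$ by exactly $\lambda$. As $N\to\infty$, the direction of the state before $W_1$ tends to $Y(\dots00100\dots)$, with the $1$ in position zero. The functional $\ell$ is positive on this vector and on its image, because its orbit tends to the direction of $Z$ in both time directions. Hence, uniformly,
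$$\rho_{i+1}/\rho_i=\Lambda_N(1+o(1)),$$
where $\Lambda_N\to\infty$ depends only on $N$.

Now choose a shortest path $d_1\to\dots\to d_r\to v$ from the set of dominated vertices to $S$. Then $r\ge2$, and for each $j\ge2$ there is $u_j\in S$ with $u_j\nrightarrow d_j$. Extend the weak matrix as follows:

- activate the path and all edges from $S$ to $d_1$;
- let $d_j$ read $u_j$ for $j\ge2$, and let $v$ read $d_1$;
- let $d_1$ read $d_2$ with weight $K$.

Interrupt the first visit to $v$ in each $W_i'$ by the detour $v\to d_1\to\dots\to d_r\to v$. The detour has no net effect on the old coordinates, and the two parts of the interrupted visit add up to its old duration.

The duration at $d_{j-1}$ is the time spent at $u_j$ since the previous detour. The duration at $d_r$ equals that at $d_1$. Thus the duration at $d_2$ is the time spent since the previous detour at $u=u_{\min(3,r)}$.

Let $T_i$ be the full duration of the $i$th interrupted visit. Let $a_i$ and $b_i$ be the total times spent in $S$ and at $u$ before that visit. These sums converge geometrically. Let $\tau_i$ be the duration of the first part of the visit. Put $\chi=1$ if $u=v$, and $\chi=0$ otherwise. The coordinate $Y_{d_1}$ falls at unit rate throughout $S$, so it reaches zero at the prescribed moments provided that
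$$a_{i+1}+\tau_{i+1}=K(b_i+\chi\tau_i).\tag{3.3}$$

As $N\to\infty$, the triple $(a_i,b_i,T_i)/\rho_i$ tends uniformly to its value $(a,b,T)$ on the orbit of $Z$. Here $a>b>0$ and $T>0$. Choose
$$K=\kappa\Lambda_N,\qquad \kappa=\frac{a+T/2}{b+\chi T/2}>1.$$
In the variable $\tau_i/\rho_i$, equation (3.3) tends uniformly to an affine recursion with fixed point $T/2$ and multiplier $\chi\kappa$. This multiplier is either zero or greater than one. For large $N$ there is therefore a unique bounded solution. It is continuous in the symbol sequence and equals $T/2+o(1)$. Thus $0<\tau_i<T_i$, and the extended walks are followed.

The linearised equation is block triangular. On the new coordinates, the transition matrix acts by
$$Y_{d_1}'=K\big(Y_{d_{\min(3,r)}}+\chi Y_{d_1}\big)+Y_{d_1},\qquad Y_{d_j}'=-\mathbf 1_{\{u_j=v\}}Y_{d_1}\quad(j\ge2).$$
After division by $\rho_{i+1}/\rho_i$, this block tends to a constant matrix whose eigenvalues are $\chi\kappa$ and $0$. The extended family is therefore hyperbolic. Its new coordinates are $O(\rho_i)$, so its growth factors exceed one for large $N$. ∎

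By repeating Proposition 3.5, we can remove the second hypothesis of Proposition 3.4. A horseshoe on any subset is enough.

## 4. Analysis of projected maps

The rest of the paper proves the following classification.

**Theorem 4.1.** *Let $G$ be a strongly connected directed graph on at least three vertices, without loops or two-cycles.*

*(a) Suppose $G$ is a cycle, a book, the $\Delta$-clique graph or the four-vertex tournament. In every realisation of every admissible matrix, each trajectory converging to $\mathcal N$ is asymptotic to a single cycle, and $h(\mathcal N)=0$.*

*(b) Suppose $G$ is tame and has more than one block. For a nonempty open set of admissible matrices, every realisation has a nonempty open set of trajectories that converge to $\mathcal N$ and switch indefinitely. For all admissible matrices outside a countable union of proper algebraic sets, every realisation has $h(\mathcal N)=0$.*

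*(c) Suppose $G$ is any other graph. Then there are closed walks $W_0,W_1$ with $W_0W_1\ne W_1W_0$, and a nonempty open set of admissible matrices, with the following property. In every realisation, every infinite concatenation of $W_0$ and $W_1$ is the itinerary of a trajectory converging to $\mathcal N$. In particular, $h(\mathcal N)>0$.*

Thus Brannath's conclusion holds for all admissible eigenvalues exactly in case (a). Positive entropy occurs on an open set of eigenvalues exactly in case (c).

### 4.1. Networks without sustained switching

The ordering arguments here are those of [13, 11], written so as to allow for the errors in (3.1). We consider segments within distance $\delta$ of $\mathcal N$. The symbol $\Omega$ denotes any quantity that tends to $+\infty$ uniformly as $\delta\to0$.

For a page $k$ of a book, put $r_k=|\alpha_{mk}|/\alpha_{sk}$.

**Lemma 4.2.** *If $\delta$ is small and a segment follows $k\to m\to s\to l$ for distinct pages $k,l$, then $r_l<r_k$.*

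*Proof.* The quantity $Y_l/\alpha_{sl}-Y_k/\alpha_{sk}$ equals $\Omega$ on $\mathbf H_{km}$ and is nonpositive on $\mathbf H_{sl}$. By (3.1), it changes by $(r_l-r_k)T+O(1)$, where $T$ is the time spent in $U_m$. ∎

A segment near a book therefore changes page a bounded number of times.

For the tournament, the possible rounds from vertex $1$ are $(124)$, $(1234)$ and $(123)$. On $\mathbf H_{12}$, define $Q_i=Y_4-q_iY_3$, where
$$q_1=\frac{\alpha_{24}}{\alpha_{23}},\qquad q_2=q_1+\frac{\alpha_{34}|\alpha_{21}|}{\alpha_{23}\alpha_{31}}.$$
Up to bounded errors, the next round is $(124)$ exactly when $Q_1<0$, and is $(123)$ exactly when $Q_2>0$.

Let $T$ be the time just spent in $U_1$, and put
$$g=(|\alpha_{13}|,|\alpha_{14}|),\qquad g'=g+\big(|\alpha_{43}|\alpha_{12}/|\alpha_{42}|,\,0\big).$$
Equation (3.1) gives the following values, again up to bounded errors.

| Previous round | $(Y_3,Y_4)-Tg$ | $(Y_3,Y_4)-Tg'$ |
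|---|---|---|
| $(124)$ | $(\Omega,0)$ | $(\Omega,0)$ |
| $(1234)$ | $(\Omega,0)$ | $(-\Omega,0)$ |
| $(123)$ | $(0,\Omega)$ | $(-\Omega,\Omega)$ |

If $Q_2(g)\ge0$, the round $(123)$ is always followed by itself. If $Q_2(g)<0$, it never follows a different round. The sign of $Q_1(g')$ gives the same alternative for $(124)$. Hence the round changes at most twice. For the $\Delta$-clique graph, omit $(123)$ and $Q_2$.

In each case $p_\delta(L)$ grows at most polynomially. This proves Theorem 4.1(a).

### 4.2. Tame networks

Let $G$ be tame. We will use the fact that $i\to j\to l$ implies $i\nrightarrow l$.

#### 4.2.1. Sustained switching

Choose cycles in two different blocks through a common cut vertex. Let $(w_t)$ be the periodic walk that traverses them alternately. Give every edge the entry $1$, set $\alpha_{w_{t-1}w_{t+1}}=-20$, and give all other off-diagonal entries the value $-40$. Among the out-neighbours $l$ of $w_t$, only $w_{t+1}$ has $\alpha_{w_{t-1}l}=-20$.

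Consider points of $\mathbf H_{w_{t-1}w_t}$ to which Lemma 3.1 applies and for which
$$\|Y+T\alpha_{w_{t-1}}\|_\infty<4T\tag{4.1}$$
for some large $T$. They form a nonempty open set. At such a point, $16T<Y_{w_{t+1}}<24T$, while $Y_l>36T$ for the other out-neighbours of $w_t$.

The trajectory therefore proceeds to $w_{t+1}$ after a time $T'\ge16T-O(1)$. Since $\|Y\|_\infty<44T$, condition (4.1) holds at the next section with $T'$ in place of $T$. All coordinates there, except the two that vanish, are at least $12T-O(1)$. By induction and Lemma 3.1(b), the trajectory follows $(w_t)$ and converges to $\mathcal N$.

The same estimates, with slightly different constants, hold for nearby matrices. This proves the first assertion of Theorem 4.1(b).

#### 4.2.2. Invariant measures

Let $\Sigma$ be the subshift of bi-infinite walks whose finite subwalks are all followed arbitrarily close to $\mathcal N$. Submultiplicativity and compactness give $h(\mathcal N)=h_{\rm top}(\Sigma)$, with value zero if $\Sigma$ is empty.

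By the variational principle [18], it suffices to show that every ergodic measure $\mu$ on $\Sigma$ has zero entropy. We will prove that, for generic $\alpha$, the past $(\omega_t)_{t\le0}$ determines $\omega_1$ almost surely.

Almost every $\omega$ has the same vertex set $S$, and each of its finite subwalks recurs infinitely often in both time directions. Call such a walk *typical*.

A walk that enters a page from the spine can return to the spine only from that page. By Lemma 4.2 and recurrence, a typical walk uses at most one triangle of each book. Hence every block of the subgraph induced by $S$ is a cycle.

For an edge $j\to l$ in $S$, let $S_{jl}$ be the connected component of $S\setminus\{l\}$ that contains $j$. Then $j$ is the only in-neighbour of $l$ in $S_{jl}$. Every component of $S\setminus\{l\}$ has this form.

We assume that $(\alpha_{jl})_{j,l\in S}$ is invertible. Over all possible $S$, this excludes finitely many algebraic hypersurfaces.

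#### 4.2.3. Cumulative residence times

Define the linear forms
$$P_{jl}(z)=\frac1{\alpha_{jl}}\sum_{i\in S_{jl}\setminus\{j\}}|\alpha_{il}|\,z_i .$$
Let $\Gamma_{jl}$ be the nonnegative matrix that replaces $z_j$ by $P_{jl}(z)$ and fixes the other coordinates.

**Lemma 4.3.** *For typical $\omega$, there is a sequence $z(t)\in\mathbb R^S$, either entirely positive or entirely negative, such that*
$$z(t+1)=\Gamma_{\omega_t\omega_{t+1}}z(t).$$
*Each step strictly increases $z_{\omega_t}$. Moreover, $l=\omega_{t+1}$ minimises $P_{\omega_tl}(z(t))$ over the out-neighbours of $\omega_t$ in $S$.*

*Proof.* Consider segments close to $\mathcal N$ that follow long pieces of $\omega$. Let $Y(t)$ be the state on $\mathbf H_{\omega_{t-1}\omega_t}$, restricted to $S$, and let $T_t$ be the next residence time.

Since $\omega_{t-1}\nrightarrow\omega_{t+1}$, equation (3.1) gives $T_t\ge cT_{t-1}$ for a constant $c>0$. Each $Y_l(t)$ is at most a constant times the total duration since the last visit to $l$. Consequently,
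$$cT_{t-1}\le T_t\le C_tT_{t-1},\qquad \|Y(t)\|\le C_tT_t,\tag{4.2}$$
where $C_t$ depends only on how far back one must look to see all of $S$.

Divide by $T_0$ and pass to a limit as the segments approach $\mathcal N$. We obtain sequences $T_t>0$ and $Y(t)\ge0$ satisfying (4.2), with
$$Y(t+1)=Y(t)-T_t\alpha_{\omega_t},\qquad Y_{\omega_t}(t)=0 .$$
Define $z(t)$ by $Y_l(t)=-\sum_{j\in S}\alpha_{jl}z_j(t)$. Then $z(t+1)=z(t)+T_te_{\omega_t}$, where $e_j$ denotes a coordinate vector.

Each $z_j$ is nondecreasing, so it eventually has constant sign. Choose $t_k\to\infty$ with $\sigma^{t_k}\omega\to\omega$, and replace the solution by a limit of its normalised shifts by $t_k$. Each $z_j$ now has one weak sign for all time. That sign is strict, because $z_j$ increases infinitely often in both time directions.

Suppose some $z_j$ is positive. The durations of past visits to $j$ are then summable. By recurrence, $C_t$ is bounded along infinitely many of these visits, and (4.2) gives $z(t)\to0$ along them. By monotonicity, $z(t)\to0$ as $t\to-\infty$, so every coordinate is positive. If instead all coordinates are negative, the same argument gives $z(t)\to0$ as $t\to+\infty$.

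An excursion from $l$ to $l$ either stays in $S_{jl}$ or avoids it. Since $Y_l$ vanishes at both ends, the sum $\sum_{i\in S_{jl}}\alpha_{il}z_i$ has the same value at every arrival at $l$. By the preceding paragraph, that value is zero. If step $t$ is $j\to l$, this says that $z_j(t+1)=P_{jl}(z(t))$.

Finally, let $l'$ be another out-neighbour of $j$ in $S$. The components of $S\setminus\{l'\}$ that do not contain $j$ have not been visited since the last arrival at $l'$. They therefore contribute zero to $Y_{l'}$, and
$$0\le Y_{l'}(t+1)=\alpha_{jl'}\big(P_{jl'}(z(t))-P_{jl}(z(t))\big).\qquad∎$$

#### 4.2.4. The past determines the state

Call a finite walk *long* if it splits into two parts, each containing a step out of every vertex of $S$.

Every column of the product of the matrices $\Gamma_{jl}$ along a long walk is either zero or positive. To see this, apply the updates to a coordinate vector. If no update in the first part produces a positive value, the vector becomes zero. Once an update produces a positive value, so does every later update, because $i\to j\to l$ implies $i\in S_{jl}\setminus\{j\}$.

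We use Birkhoff's theorem [5]. It states that a linear map preserving the positive cone does not expand Hilbert's projective metric, and is a strict contraction if its image has finite diameter. The product along a long walk has an image of finite diameter.

A fixed long walk recurs infinitely often in the past of a typical $\omega$. Hence the past determines the direction of the positive vector $p(\omega)=\pm z(0)$. It also determines the sign, since the last update increased a coordinate of $z$.

By Lemma 4.3, the past now determines $\omega_1$ unless there is a *tie*, meaning that
$$P_{jl}(p(\omega))=P_{jl'}(p(\omega)),\qquad j=\omega_0,\quad l\ne l'.\tag{4.3}$$

#### 4.2.5. Ties are exceptional

Suppose (4.3) holds, for fixed $j,l,l'$, on a set $\mathcal Z$ of positive measure. Let $\Gamma^{(t)}$ be the product along the first $t$ steps of $\omega$, and define
$$V(\omega)=\{z:\ (P_{jl}-P_{jl'})(\Gamma^{(t)}z)=0\text{ whenever }t\ge0\text{ and }\sigma^t\omega\in\mathcal Z\}.$$
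Then $p(\omega)\in V(\omega)$ and $\Gamma^{(t)}V(\omega)\subseteq V(\sigma^t\omega)$.

Each $V(\omega)$ is cut out by finitely many equations from a countable list. Some value $V_0$ is therefore taken on a subset of $\mathcal Z$ of positive measure. Poincaré recurrence gives a long closed walk $W$ from $j$ whose matrix maps $V_0$ into itself. Since $V_0$ contains a positive vector, it contains the unique positive eigenvector $p_W$ of that matrix. Thus
$$P_{jl}(p_W)=P_{jl'}(p_W).\tag{4.4}$$

For fixed $W,l,l'$, condition (4.4) defines a semialgebraic set of matrices. We show that it has empty interior. As in the study of piecewise contractions [14], the idea is to move a threshold while keeping the maps fixed.

Let $D$ be the component of $S\setminus\{j\}$ containing $l$. Multiply $\alpha_{ji}$ by a factor $\theta>0$ for every $i\in D$. When the walk takes $j\to l$, the new value of $z_j$ is now divided by $\theta$. Until the walk returns to $j$, every coefficient multiplying that value is multiplied by $\theta$. All other coordinates therefore evolve as before.

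The initial value of $z_j$ is never used, so the coordinates of $p_W$ other than the $j$th are unchanged. The left side of (4.4) is divided by $\theta$, and the right side is unchanged. Hence (4.4) fails for $\theta\ne1$.

A semialgebraic set with empty interior lies in a proper algebraic set, and there are countably many choices of $W,l,l'$. Outside these sets, ties have measure zero for every ergodic $\mu$. This completes the proof of Theorem 4.1(b).

### 4.3. Networks with chaotic switching

We construct horseshoes from a cycle whose durations double on each round. After many rounds, one visit is interrupted at a fraction $\varphi$ of its normal duration. An excursion then converts $\varphi$ into the waiting time for the next interruption. The return map has a one-dimensional singular limit, a device familiar from [19].

#### 4.3.1. The return map of an interrupted cycle

Let $C$ be a cycle, and let $s$ be a vertex of $C$ from which no chord leaves. Write $j^+$ and $j^-$ for the successor and predecessor of $j$ on $C$. Let $s\to w$ with $w\notin C$.

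Choose $q\in C\setminus\{s,s^+\}$ with $q\nrightarrow s^+$. Unless stated otherwise, $q=s^{++}$. Activate the edges of $C$ and the edge $s\to w$, and prescribe that:

- every vertex of $C\setminus\{s,s^+\}$ reads $s$;
- $s$ reads $s^+$, and $s^+$ reads $q$ with weight $2$;
- $w$ reads $s^-$ with weight $\gamma\in[0,1)$, where $\gamma=0$ unless stated otherwise.

Let $A$ be one round of $C$ starting at $s$. Let $a(Y)$ be the duration at $q$ in that round. Thus $a(Y)=Y_{s^+}+Y_{q^+}$ if $q\ne s^-$, and $a(Y)=Y_{s^+}+Y_{s^{++}}$ if $q=s^-$.

After the round, $Y_{s^+}=2a(Y)$ and the other coordinates on $C$ vanish. In each later round all durations are equal, and they double from round to round. Hence
$$2^{-N}M_A^NY\longrightarrow a(Y)\,u.\tag{4.5}$$
Here $u_{s^+}=1$ and $u$ vanishes elsewhere on $C$. For $l\notin C$, the entry $u_l$ is the net gain of $Y_l$ in a round with unit durations. In particular, $u_w=\gamma-1$.

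Put $Y^\varphi=u+(\varphi+1-\gamma)e_w$. For $0<\varphi<1$, the step $s\to w$ from $Y^\varphi$ has duration $\varphi$. It leaves
$$Y_{s^+}=1-\varphi,\qquad Y_l=\varphi\quad(l\in C\setminus\{s,s^+\}).\tag{4.6}$$

**Lemma 4.4.** *Extend these entries to weak matrices $\alpha(K)$ on a set $S$. Assume that the rows indexed by $C$ are independent of $K$, and that no further entries from $C$ to $C\cup\{w\}$ are added. Let $E$ be a closed walk that begins with $s\to w$ and visits all of $S\setminus C$. Let $I\subset(\gamma/2,1)$ be a compact interval. Suppose that:*

1. *$M_EY=M'Y+K\,R(Y)e_w$, with $M'$ and $R$ independent of $K$;*
2. *for large $K$, all points in a fixed neighbourhood of $\{Y^\varphi:\varphi\in I\}$ in $\{Y_s=Y_{s^-}=0\}$ follow $E$, and then follow $A$ for as long as the inequality on $Y_w$ permits;*
3. *$R$ and $Q=a\circ M'$ are positive on this segment, and the maximum of $R/Q$ there exceeds four times its minimum.*

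*Then there is a horseshoe on $S$.*

*Proof.* Take $K=\kappa2^N$ and $W_i=EA^{N+i}$ for $i=0,1$. These walks do not commute. Since $M_Ae_w=e_w$, equation (4.5) gives
$$2^{-N}M_{W_i}Y\longrightarrow2^iQ(Y)u+\kappa R(Y)e_w.$$
In the chart $Y_{s^+}=1$, the projected maps therefore converge in $C^1$ to the maps $Y\mapsto Y^{\varphi'}$ given by
$$\varphi'=2^{-i}\kappa\,\frac{R(Y)}{Q(Y)}-(1-\gamma).$$

By the third hypothesis, we can choose $\kappa$ so that the range of $\kappa R/Q$ on the segment contains $[1-\gamma/2,\,4-2\gamma]$. Both limiting maps are Möbius in $\varphi$, and both map $I$ over $J=[\gamma/2,1]$. Their inverses map $J$ into $I\subset\operatorname{int}J$, so they are uniform contractions in the Hilbert metric of $J$.

Each symbol sequence thus determines an orbit in $I$, continuously. The limiting maps have rank one and are uniformly expanding along their common image, so this family is hyperbolic. Lemma 3.2 gives a nearby hyperbolic family for large $N$. Its growth factors are of order $2^N$.

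It remains to check the inequalities on $Y_w$. In the first round after $E$, this coordinate is of order $K$. Afterwards, the ratio $x=Y_w/Y_{s^+}$ evolves by $x\mapsto(x-1+\gamma)/2$. Its final value exceeds $\gamma/2$, so all its earlier values exceed $1$. Hence $W_i$ is followed. ∎

#### 4.3.2. Six configurations

In each configuration below, $C$ is a cycle with no chord leaving $s$, and $s\to w_1\to\dots\to w_k\to m$ is an ear of $C$. We put $w=w_1$.

- **(X1)** $m\ne s$ and $k=2$.
- **(X2)** $m\ne s$, $k\ge3$, the cycle $C$ is chordless, and $s\nrightarrow w_i$ for $1<i<k$.
- **(X3)** $k=1$, $|C|\ge4$, and $s^-\nrightarrow w$.
- **(X4)** $m=s$, $k=3$, $w_3\to w$, and $s^+\nrightarrow w_2$.
- **(X5)** $C$ is a triangle, $k=1$, $m=s^-$, and $w\to d\to s$ for some $d\notin C$.
- **(X6)** $C$ is a triangle, $k=1$, and $s^-\nrightarrow w$. A vertex $v$ lies on the path from $m$ to $s$ in $C$, and $w\nrightarrow s^-$ if $v=s^+$. In addition, one of the following holds.
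  - **(a)** There is a cycle $v\to d_1\to\dots\to d_r\to v$ with no chord leaving $v$. The $d_i$ lie outside $C\cup\{w\}$ and have no neighbours in that set other than $v$.
  - **(b)** $v\in\{s^-,s\}$, and $v\to d\to v^+$ for some $d\notin C\cup\{w\}$ with $d\nrightarrow w$.

**Proposition 4.5.** *Each configuration carries a horseshoe.*

*Proof.* We apply Lemma 4.4, always activating the edges of the ear. Unless stated otherwise, $E$ follows the ear and then follows $C$ back to $s$, and $I=[\eta,1-\eta]$ with $\eta$ small.

When $m\ne s$, let $\psi$ be the value of $Y_m$ in (4.6). Thus $\psi=1-\varphi$ if $m=s^+$, and $\psi=\varphi$ otherwise.

The first hypothesis of the lemma will be apparent from the calculations. For the second, it suffices to check the finitely many inequalities for $EA$ on the segment itself, since each is either independent of $K$ or has a positive coefficient of $K$. Only in (X6) can a coordinate other than $Y_w$ interrupt a later round.

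**(X1).** Let $w_2$ read $m$, let $s$ read $w$, and let $w$ read $w_2$ with weight $K$. The durations at $w$ and $w_2$ are $1$ and $\psi$, so $R=\psi$. The remaining durations are positive by (4.6) and because $s$ reads $w$.

If $m\ne s^+$, the amount $1-\varphi$ remains in $Y_{s^+}$. If $m=s^+$, the visit to $q$ lasts at least $\varphi$. In both cases $1-\psi\le Q\le6$. Comparing $\psi=\eta$ with $\psi=1/2$ verifies the third hypothesis.

**(X2).** Take $q=s^-$ if $m\in\{s^+,s^{++}\}$, and $q=m^-$ otherwise. Let $w_i$ read $s$ for $1<i<k$, and let $w_k$ read $m$. Let $s$ read $w$ with weight $\eta$, and let $w$ read $w_2$ with weight $K$.

The durations at $w_1,\dots,w_{k-1}$ lie in $[1,2]$, so $1\le R\le2$. The duration at $w_k$ is $\psi$. The choice of $q$ gives
$$Q=2\varphi+O(\eta)\ \text{ if }m=s^+,\qquad Q=1-\varphi+O(\eta)\ \text{ otherwise},$$
with nonnegative error terms. Thus $Q=O(\eta)$ at one end of $I$, and $Q\ge1/2$ at its midpoint.

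**(X3).** Take $\gamma=\eta$, and let $s$ read $w$ with weight $K$. The duration at $w$ is $\psi$, and that at $s^-$ is $K\psi+O(1)$. Since $q\ne s^-$, only $w$ reads $s^-$. Hence $R=\gamma\psi$, and $1-\psi\le Q\le6$ as in (X1).

**(X4).** Let $w_2$ read $s^+$, let $w_3$ read $s$, and let $s$ read $w$. Let $w$ read $w_2$ with weight $K$, and set $\alpha_{w_3w}=K$.

The durations at $w,w_2,w_3$ are $1$, $1+\varphi$ and $1$. The excursion ends with $Y_w=K\varphi>0$, and leaves (4.6) unchanged. Hence $R=\varphi$ and $Q=1$.

**(X5).** For small $\beta>0$, take $\gamma=\beta^2$, $L=\beta^{-3}$ and $I=[2\beta^2,\beta/2]$. Activate $w\to d\to s$. Let $d$ read $s$ with weight $\beta$, let $s$ read $w$ with weight $L$, and let $w$ read $d$ with weight $K$. The walk $E$ makes the following visits and then returns to $s$.

| Vertex | $s$ | $w$ | $s^-$ | $s$ | $w$ | $d$ |
|---|---|---|---|---|---|---|
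| Duration | $\varphi$ | $\varphi$ | $L\varphi$ | $\varphi/\beta$ | $\beta(1+\varphi)$ | $L\beta(1+\varphi)$ |

The choices after the first step require
$$\varphi<\beta(1+\varphi),\qquad \varphi/\beta<1-\varphi+2L\varphi,\qquad \beta(1+\varphi)<\varphi/\beta.$$
All three hold on $I$. We obtain
$$R=L\beta(1+\varphi),\qquad Q=1-\varphi+2L\varphi-\beta(1+\varphi).$$
Thus $R/Q=(1+o(1))\,\beta/(2\varphi)$ as $\beta\to0$. This varies over $I$ by a factor tending to infinity.

**(X6).** In case (a), write $d=d_1$. Take $\gamma=\eta$, and activate the edges of the detour from $v$. Let $d$ read $v^+$ with weight $3$, so that $u_d=2$. Let $w$ read $d$ with weight $K$. Finally, let $w$ be read with weight $L$ by $s^-$ if $v=s^+$, and by $s$ otherwise. We choose $L$ large after fixing $\eta$.

The walk $E$ follows the ear, follows $C$ to $v$, takes the detour, and follows $C$ to $s$. The duration at $w$ is $\psi$. On arrival at $v$,
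$$Y_d=y\in[1,5],\qquad Y_{v^+}=cL\psi+O(1),$$
where $y$ is independent of $L$, and $c=2$ if $v=s$ and $c=1$ otherwise. If $v=s$, we also have $Y_w\ge\gamma L\psi$. The detour is therefore taken after time $y$.

In case (b), the duration at $d$ is $R=cL\psi+O(1)$. The cycle resumes with $2y\le Q\le2y+1$.

In case (a), also let $d_2,\dots,d_r$ read $v$, let $v$ read $d$, and let $d$ read $d_2$ with weight $L^2$. All durations on the detour equal a number $R\in[2,7]$. Afterwards $Y_d=L^2R$ and $Y_w\ge KR$. The rest of the visit to $v$ lasts $O(L)$, so it is completed without interruption. We obtain $Q=2cL\psi+O(1)$.

In both cases, each later visit to $v$ lasts at most twice as long as the preceding visit to $v^+$. Since $d$ reads $v^+$ with weight $3$, it never interrupts a later round.

In each case, one of $R,Q$ lies between absolute positive constants, and the other is a constant multiple of $L\psi$ up to $O(1)$. Their ratio varies by a factor of order $1/\eta$, as required. ∎

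#### 4.3.3. Finding a configuration

**Proposition 4.6.** *If $G$ contains none of (X1)–(X6), then $G$ is tame, or is the $\Delta$-clique graph, or is the four-vertex tournament.*

*Proof.* If a chordless cycle has an open ear with at least two internal vertices, a shortest such ear gives (X1) or (X2). In particular:

$(*)$ *Every open ear of a triangle has exactly one internal vertex.*

Suppose a chordless cycle of length at least four has a one-vertex ear through $w$. Not every vertex of the cycle has an edge to $w$, so we can choose $s\to w$ with $s^-\nrightarrow w$. This is (X3).

Let $B$ be a block that is not a cycle. A shortest cycle of $B$ is chordless, and has an open ear by Lemma 2.3. It must therefore be a triangle. Call $d$ a *bypass* of an edge $i\to j$ if $i\to d\to j$. A one-vertex ear of a triangle either bypasses one of its edges or forms another triangle with that edge.

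**Case 1: two triangles of $B$ share an edge $m\to s$.** Call every vertex $k$ with $s\to k\to m$ a page. Let $S$ consist of $m$, $s$ and all pages. We claim that $S$ has no open ear.

An ear from a page $a$ to another page $b$, extended by $b\to m$, violates $(*)$ for the triangle $(m,s,a)$. Any other open ear has both ends on some triangle $(m,s,b)$, so it has one internal vertex $d$. Let $a\ne b$ be a page. There are six possibilities.

- If $s\to d\to b$ or $b\to d\to m$, then $(*)$ fails for $(m,s,a)$.
- If $s\to d\to m$, then $d$ is already a page.
- If $b\to d\to s$, we have (X5), with triangle $(s,a,m)$ and $w=b$.
- If $m\to d\to b$, we have (X5) based at $m$, with triangle $(m,d,b)$, ear $m\to s\to b$ and path $s\to a\to m$.
- If $m\to d\to s$, the preceding item gives $d\nrightarrow b$. We then have (X6b), with triangle $(s,a,m)$, $w=b$ and $v=m$.

By Lemma 2.3, $B$ has vertex set $S$. An edge between two pages violates $(*)$ if there is a third page. Thus $B$ is a book or the four-vertex tournament.

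If $m$ or $s$ is a cut vertex of $G$, a shortest cycle through it in another block gives (X6a). So if $B$ is a book, it satisfies Definition 2.2.

Suppose $B$ is the tournament, labelled as in Section 2.3, and one of its pages $3,4$ is a cut vertex. Take a shortest cycle through that page in another block. The ear $3\to4\to1\to2\to3$, or the ear $4\to1\to2\to3\to4$, gives (X4). Hence a tournament block contains no cut vertex, and is all of $G$.

**Case 2: no two triangles of $B$ share an edge.** Let $C$ be a triangle of $B$. Each open ear of $C$ is a bypass. It has exactly two neighbours in $C$, since a third would create a second triangle on an edge of $C$. Let $w$ bypass $s\to s^+$, and put $S=C\cup\{w\}$. Again we claim that $S$ has no open ear.

An ear with both ends in $C$ is a second bypass $d$ of an edge $v\to v^+$. Interchanging the two bypasses if necessary, we may assume that $v=s^-$, or that $v=s$ and $d\nrightarrow w$. If $v=s^-$, then $d\nrightarrow w$ by $(*)$. Either way we have (X6b).

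By $(*)$, an open ear starting at $w$ must end at $s$. A shortest such ear forms, with $s\to w$, a cycle with no chord leaving $w$. The path $w\to s^+\to s^-\to s$ then gives (X1).

Similarly, an open ear ending at $w$ must start at $s^+$. A shortest one forms, with $w\to s^+$, a cycle with no chord leaving $s^+$. The path $s^+\to s^-\to s\to w$ gives (X1).

Thus $B$ is the $\Delta$-clique graph on $S$. Suppose it contains a cut vertex of $G$, and take a shortest cycle through that vertex in another block. If the vertex lies in $C$, we obtain (X6a). If it is $w$, the ear $w\to s^+\to s^-\to s\to w$ gives (X4). Hence $G=B$. ∎

Now let $G$ be as in Theorem 4.1(c). Propositions 4.6 and 4.5 give a horseshoe. Propositions 3.5 and 3.4 then give the required matrices and trajectories.

The walks $W_0W_1$ and $W_1W_0$ are distinct and have a common length $L_0$. All their concatenations are followed arbitrarily close to $\mathcal N$, so $h(\mathcal N)\ge(\log2)/L_0$. This completes the proof of Theorem 4.1. ∎

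## 5. Discussion

For graphs without a cut vertex, Theorem 4.1 is a dichotomy. Either every converging trajectory settles on one cycle, whatever the eigenvalues, or chaotic switching occurs on an open set of eigenvalues. On five or more vertices, the first alternative holds only for cycles and books. For example, subdividing any one edge of the Kirk–Silber graph makes chaos possible.

The intermediate class shows that sustained switching need not lead to chaos. Two cycles that share only one equilibrium, as in the bowtie network of [8], can alternate forever. Their cumulative residence times evolve by nonnegative matrices, however, and this forces zero entropy for generic eigenvalues.

Part (c) concerns concatenations of two chosen walks. It is therefore compatible with the results of [1, 7, 8], which concern following every path. It does show that real eigenvalues permit chaotic itineraries arbitrarily close to a network.

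Some questions remain open. We have not shown that the chaotic trajectories in (c) have positive Lebesgue measure, nor decided whether the exceptional eigenvalues in (b) can give positive entropy. We have also not determined when a single limit set can contain every connection, a question related to visibility in the sense of [9]. Finally, the zero-entropy argument uses the negativity of the globally transverse eigenvalues in an essential way.

## Appendix A. From the projected map to the flow

*Proof of Lemma 3.1.* For small boxes, all points of $\mathbf H_{ij}$ in the $(x_i,x_j)$-plane converge to $\xi_j$. By compactness, nearby points reach $U_j$ in bounded time. During that time, every $\log x_l$ changes by a bounded amount.

Inside $U_j$, each $x_l$ with $l\ne j$ is bounded and varies monotonically, at an exponential rate bounded away from zero. Its integral over the visit is therefore uniformly bounded. The radial displacement $r$ satisfies
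$$\frac{d|r|}{dt}\le-c|r|+c'\sum_{l\ne j}x_l$$
for positive constants $c,c'$, so its integral is bounded too. Integrating
$$\frac{d}{dt}\log x_l=\alpha_{jl}+O(\|x-\xi_j\|)$$
gives (3.1). Transversality to the exit faces gives continuity.

For (b), the residence times tend to infinity. Any limit of crossing points of $\mathbf H_{jk}$ lies in the $(x_j,x_k)$-plane and has its backward orbit in $U_j$. It therefore lies on the connection. Any other limit point is either a bounded time away from such a point, or has its whole orbit in one box and is an equilibrium. ∎

*Proof of Proposition 3.4.* For each $l\notin S$, choose $j\in S$ with $j\nrightarrow l$, and let $l$ read $j$ with a small weight. Set $Y_l$ equal to that weight times the total past time spent at $j$. This is positive and finite. The new coordinates do not affect the old ones, and are contracted under normalisation. The extended family is thus hyperbolic, with growth factors still greater than one.

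Next, make every remaining zero off-diagonal entry on a non-edge slightly negative. By Lemma 3.2, the family persists and still follows its walks.

After each step $j\to k$, every coordinate other than $Y_j,Y_k$ is now positive. For $l\notin S$, this follows by continuity. For $l\in S$, the visit immediately after $l$ makes $Y_l$ positive. By the definition of following a step, it stays positive until the walk next enters $l$.

These are strict inequalities on a compact family. They survive when the remaining zero entries on edges are made slightly positive. They therefore hold on a nonempty open set of admissible matrices.

Fix a realisation of one such matrix. Describe points of $\mathbf H_{o'o}$ by $(r,Y)$, where $r$ is the radial coordinate and $Y\in\mathcal E$. Take $\varepsilon$ small and then $\rho_*$ large. Suppose $Y/|Y|$ is within $\varepsilon$ of $Y(\omega)$ and $|Y|\ge\rho_*$. By Lemma 3.1, the trajectory follows $W_{\omega_0}$. Its return $(r',Y')$ is continuous in $(r,Y)$ and satisfies
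$$Y'=M_{W_{\omega_0}}Y+O(1),\qquad \theta|Y|\le|Y'|\le\Theta|Y|,$$
for constants $1<\theta<\Theta$.

Fix $\omega$ and $L$. Consider the compact convex set of sequences $(r_t,\rho_t,\zeta_t)_{0\le t\le L}$ with
$$|r_t|\le r_0,\qquad \rho_*\theta^t\le\rho_t\le\rho_*\Theta^t,\qquad \|\zeta_t\|\le\varepsilon,$$
where $r_0$ in the first bound is the radial width of the boxes, and $\zeta_t\in\mathcal E$ has coordinate sum zero. Let $(r_t',Y_t')$ be the return of the point $\big(r_t,\rho_t(Y(\sigma^t\omega)+\zeta_t)\big)$.

Define a new sequence as follows. Its initial radial coordinate is zero and its initial size is $\rho_*$. At index $t+1$, its radial coordinate is $r_t'$ and its size is $|Y_t'|$. Its $\zeta$-component is the restriction of the bounded solution of (3.2) with
$$\eta_t=\frac{Y_t'}{|Y_t'|}-Y(\sigma^{t+1}\omega)-Df_{\omega_t}(Y(\sigma^t\omega))\zeta_t\qquad(0\le t<L),$$
and $\eta_t=0$ for all other $t$.

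Since $\eta_t=O(\varepsilon^2+1/\rho_*)$ uniformly in $L$, this is a continuous map of the set into itself. Brouwer's theorem gives a fixed point, which is a true orbit segment following $W_{\omega_0}\cdots W_{\omega_{L-1}}$.

The initial points lie in a compact set. Letting $L\to\infty$ gives a trajectory with the full prescribed itinerary. After $t$ returns, all coordinates $Y_l$ at each section, except the two that vanish, are at least a constant multiple of $\theta^t$. By Lemma 3.1(b), the trajectory converges to $\mathcal N$. ∎
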